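\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\db{\bar\partial}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\ord}{\mathop{\mathrm{ord}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Global removal of contour poles of generalized analytic functions by Moutard transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a generalized analytic function equation with contour poles in a simply connected
domain is of meromorphic class if and only if, on every relatively compact subdomain, one Moutard
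transform of finite rank makes it regular. The solutions may have poles of any order, and the
contours may be closed and may have real-analytic singular points. Near an arc on which the
solutions have poles of order $n$, the least possible rank is exactly $n$.
\end{abstract}

\section{Introduction}

This paper is concerned with the equations
\begin{align}
\db\psi&=u\bar\psi, \label{eq:1}\\
\db\psi^+&=-\bar u\,\overline{\psi^+} \label{eq:2}
\end{align}
in a domain $D\subseteq\CC$, where $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$.
Solutions of (\ref{eq:1}) are called generalized analytic functions, and (\ref{eq:2}) is the
conjugate equation. The classical theory \cite{Bers}, \cite{Vek} requires $u$ to be locally in
$L_p$ with $p>2$.

In fixed-energy inverse scattering for the two-dimensional Schr\"odinger operator, (\ref{eq:1})
is an equation in the spectral parameter, and $u$ and $\psi$ may have poles along curves
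\cite{GN}. The relevant equations are those that have as many solutions with poles as a regular
equation has smooth solutions. In \cite{GRN3} they are said to be of meromorphic class. For
solutions with first order poles, the resulting constraints on $u$ were found in \cite{GN}.

Grinevich and R.G.~Novikov \cite{GRN1}, \cite{GRN2}, \cite{GRN3} proposed to treat such equations
by transforms of Moutard type \cite{Mout}, following Taimanov's work on Dirac operators
\cite{Taim}. The result closest to ours is Theorem~3 of \cite{GRN3}. It deals with a nonsingular
real-analytic arc on which the solutions have first order poles. Assuming that (\ref{eq:1}) and
(\ref{eq:2}) have solutions whose residues vanish nowhere on the arc, it gives a simple Moutard
transform that makes $u$ bounded near the arc. Global removal was later carried out in \cite{GRN4}
for the explicit scattering data of point potentials. We know of no earlier general result on
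higher orders, on singular points of the contour, or on global removal. In one dimension, the link
between meromorphic solutions and Darboux--Crum transforms is well known; see \cite{Crum},
\cite{DG}, \cite{GN2}.

We obtain the following results.
\begin{itemize}
\item Let the domain be simply connected or the pole contour compact. Then (\ref{eq:1}) is of
meromorphic class if and only if, on each relatively compact subdomain, a single Moutard transform
removes all the poles. The inverse transform produces all solutions with poles from regular
solutions. The orders are arbitrary, the contours may be closed or have crossings and cusps, and
the existence of solutions is not assumed; see Theorem~\ref{th:1} in Subsection~\ref{sec:main}.
\item Near an arc of order $n$, the least rank of a transform that removes the pole is $n$; see
Theorem~\ref{th:2} in Subsection~\ref{sec:main}.
\end{itemize}

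The proof rewrites (\ref{eq:1}) as a first order system without poles and constructs a large family
of solutions whose Wronskian, computed in this system, vanishes nowhere. We use the similarity
principle of Bers and Vekua with a Carleman weight. We also use Bers' derivative with respect to a
generating pair \cite{Bers}, in an iterated form that is analogous to the dual curve of a
quaternionic linear system in \cite{FLPP}.

\section{Moutard transforms of finite rank}

\subsection{Basic construction}

We recall the construction of \cite{GRN1}. Let $f$ be a row of $N$ solutions of (\ref{eq:1}), $f^+$
a column of $N$ solutions of (\ref{eq:2}), and $\Omega$ an invertible imaginary-valued matrix with
$\partial\Omega=f^+f$. A \emph{potential} of a solution $\psi$ of (\ref{eq:1}) is an
imaginary-valued column $\omega$ with $\partial\omega=f^+\psi$. It exists locally where $u$ is
smooth. The \emph{Moutard transform of rank $N$} generated by $(f,f^+,\Omega)$ is
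\begin{equation}\label{eq:M}
\tilde u=u+f\Omega^{-1}\overline{f^+},\qquad \tilde\psi=\psi-f\Omega^{-1}\omega,
\end{equation}
and $\tilde\psi$ solves (\ref{eq:1}) with coefficient $\tilde u$. Interchanging $f$ and $f^+$ and
transposing gives a transform from $-\bar u$ to $-\overline{\tilde u}$. A transform of rank one is
called \emph{simple}. For a simple transform, differentiation gives
\begin{equation}\label{eq:mod}
|\tilde u-u|=|\partial\Omega/\Omega|,\qquad |\tilde u|^2=|u|^2-\partial\db\log|\Omega|.
\end{equation}

\subsection{Composition and inversion}\label{sec:comp}

The following facts are the matrix versions of Theorems 1 and 2 of \cite{GRN3}. They follow by
differentiation and block inversion. Put
\begin{equation}\label{eq:inv}
\hat f=-if\Omega^{-1},\quad \hat f^+=-i\Omega^{-1}f^+,\quad \hat\Omega=\Omega^{-1},\quad
\hat\omega=-i\Omega^{-1}\omega .
\end{equation}
Then $(\hat f,\hat f^+,\hat\Omega)$ generates a transform from $\tilde u$ to $u$, the column
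$\hat\omega$ is a potential of $\tilde\psi$, and
\begin{equation}\label{eq:back}
\psi=\tilde\psi-\hat f\hat\Omega^{-1}\hat\omega .
\end{equation}

Split $f=(f_1,f_2)$, $f^+$ and $\Omega$ into blocks, with $\Omega_{11}$ invertible. Then
(\ref{eq:M}) is the transform generated by $(f_1,f_1^+,\Omega_{11})$, followed by the one generated by
\begin{equation}\label{eq:schur}
f_2-f_1\Omega_{11}^{-1}\Omega_{12},\qquad f_2^+-\Omega_{21}\Omega_{11}^{-1}f_1^+,\qquad
\Omega_{22}-\Omega_{21}\Omega_{11}^{-1}\Omega_{12}.
\end{equation}
Conversely, a composition of two transforms has this form whenever the potentials needed to pull
back the second generating functions by (\ref{eq:back}) exist.

\section{Removing contour poles}

\subsection{Pole contours}

A \emph{contour} is a relatively closed set $\Gamma\subset D$, with a subset $\Sigma$ that has no
accumulation points in $D$, such that near each $p\in\Gamma$ we have $\Gamma=\{\Delta=0\}$ for a real
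function $\Delta$ of the following kind:
\begin{itemize}
\item if $p\notin\Sigma$, then $\Delta\in C^\infty$ and $d\Delta(p)\ne0$;
\item if $p\in\Sigma$, then $\Delta$ is a product of pairwise coprime irreducible real-analytic
germs, none of which has an isolated zero at $p$.
\end{itemize}
Thus every real-analytic curve without isolated points is a contour. An \emph{arc} is a connected
open part of $\Gamma\setminus\Sigma$.

A function is \emph{regular} if it is $C^\infty$, and real-analytic near $\Sigma$. A function $F$
\emph{has poles on $\Gamma$} if it is smooth off $\Gamma$ and, near each point of $\Gamma$, some
$\Delta^kF$ extends to a regular function. A Moutard transform has poles on $\Gamma$ if $f$, $f^+$,
$\Omega$ and $\Omega^{-1}$ do. From now on $u$ has poles on $\Gamma$.

Near $p\in\Sigma$ there are finitely many arcs, and $\Delta$ vanishes to first order on them,
because coprime germs in two variables have no common zeros in a punctured neighborhood. For the
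same reason:
\begin{equation}\label{eq:div}
\parbox{0.85\textwidth}{a function with poles on $\Gamma$ that is smooth across all arcs near
$p\in\Sigma$ is real-analytic at $p$.}
\end{equation}
Indeed, a factor of $\Delta$ left in its reduced denominator would produce a pole on an arc.

\subsection{Coefficients of meromorphic class}

Parametrize an arc by arc length, $z=z_0(y)$, and put $\nu=-iz_0'$, $\nu'=i\kappa\nu$. In the
coordinates $z=z_0(y)+x\nu(y)$ we have
\[
2\db=\nu\Big(\partial_x+\frac{i}{1+\kappa x}\,\partial_y\Big).
\]
A \emph{formal solution} is a Laurent series in $x$, with finitely many negative powers and
coefficients smooth in $y$, that satisfies (\ref{eq:1}) termwise. Suppose that
\begin{equation}\label{eq:res}
2\bar\nu u=-\frac{n\,e^{2i\phi(y)}}{x}+O(1),\qquad n\in\{0,1,2,\dots\},
\end{equation}
with $\phi$ smooth and real. For $\psi=e^{i\phi}\sum(A_j+iB_j)x^j$ with real $A_j,B_j$, equation
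(\ref{eq:1}) expresses
\[
(j+n)A_j\quad\mbox{and}\quad (j-n)B_j
\]
linearly through the $A_k,B_k$ with $k<j$ and their derivatives. Hence $\psi=O(x^{-n})$, and $\psi$
is determined by
\[
\beta=A_{-n},\qquad\gamma=B_n .
\]
The only constraint on these data is the equation for $B_n$. It reads $\cD\beta=0$, where $\cD$ is a
linear ordinary differential operator computed from finitely many Laurent coefficients of $u$.

Equation (\ref{eq:1}) is of \emph{meromorphic class of order $n$} on an arc if locally
(\ref{eq:res}) holds and $\cD$ is the zero operator. It is of \emph{meromorphic class} if this holds
on each arc, with $n$ depending on the arc. Order $0$ means that $u$ is smooth across the arc. For
$n=1$ on a straight line, $\cD=0$ amounts to the two conditions of \cite{GN}; see
\cite[Section 5]{GRN3}. The coefficient $u=-n/(2x)$, $x=\Re z$, is of meromorphic class for every
$n$, since here $\cD\beta$ is a multiple of $A_{n-1}'$, which vanishes by parity.

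This definition agrees with the informal one in the Introduction. For a point $p$ of an arc put
$t=y-y(p)$, and let $\cL_p$ be the real vector space of solutions of (\ref{eq:1}) in
$\CC[[t]]((x))$. The \emph{degree} of a series is the least $j+k$ among its monomials $x^jt^k$. Let
$\lambda_p(d)$ be the codimension in $\cL_p$ of the solutions of degree at least $d$. For smooth $u$
it equals $2d$.

\begin{lemma}\label{lem:1}
{\rm(a)} Equation (\ref{eq:1}) is of meromorphic class if and only if
$\lambda_p(d)\ge 2d-O(1)$ as $d\to\infty$, for each $p\in\Gamma\setminus\Sigma$.

{\rm(b)} Moutard transforms with poles on $\Gamma$ preserve the meromorphic class.
\end{lemma}

Lemma~\ref{lem:1} is proved in Section~\ref{sec:4}.

\subsection{Transforms to the regular case}\label{sec:main}

\begin{theorem}\label{th:1}
Let $u$ have poles on a contour $\Gamma\subset D$, where $D$ is simply connected or $\Gamma$ is
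compact. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] equation (\ref{eq:1}) is of meromorphic class;
\item[\rm(ii)] in every domain $D'\Subset D$ there is a Moutard transform of finite rank, with poles
on $\Gamma$, such that $\tilde u$ is regular in $D'$.
\end{enumerate}
The transform in {\rm(ii)} can be chosen so that $\hat f,\hat f^+,\hat\Omega$ are regular and so
that, in each simply connected subdomain of $D'$, the solutions of (\ref{eq:1}) with poles on
$\Gamma$ are exactly the functions (\ref{eq:back}), where $\tilde\psi$ is a regular solution of
$\db\tilde\psi=\tilde u\overline{\tilde\psi}$ and $\hat\omega$ is any potential of it.
\end{theorem}

\begin{theorem}\label{th:2}
Let (\ref{eq:1}) be of meromorphic class of order $n\ge1$ on an arc, and let $I$ be a compact
segment of this arc. In a neighborhood of $I$ there is a Moutard transform of rank $n$ with poles on
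$\Gamma$, composed of $n$ simple ones, such that $\tilde u$ is regular. No transform of rank less
than $n$ with poles on $\Gamma$ makes $\tilde u$ bounded near a point of $I$.
\end{theorem}

Theorem~\ref{th:1} is proved in Sections~\ref{sec:5} and \ref{sec:6}, and Theorem~\ref{th:2} in
Section~\ref{sec:7}.

\begin{remark}\rm
In Theorem~\ref{th:1} one cannot take $D'=D$. If $D=\CC$ and $u=-n/(2\Re z-2n)$ near the line
$\Re z=n$ for every $n\ge1$, then Theorem~\ref{th:2} excludes every finite rank.

Nor can the topological hypothesis be omitted. Let $D$ be an annulus centered at $0$, let $\Gamma$ be
its intersection with the positive imaginary axis, and let $u=-1/(2x)$ near $\Gamma$. By
(\ref{eq:det}) below, a regularizing transform in a smaller concentric annulus would make the real
function $i^N\det\Omega$ change sign across $\Gamma$. This is impossible, since it has no zeros on
the connected complement of $\Gamma$.
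\end{remark}

\begin{remark}\rm
We do not prove that such sign obstructions are the only ones when $D$ is multiply connected and
$\Gamma$ is not compact, and we do not determine the least rank in Theorem~\ref{th:1}. Also, our data
are $C^\infty$, whereas \cite[Theorem 3]{GRN3} allows finite smoothness and assumes the generating
solutions as given.
\end{remark}

\section{Proof of Lemma~\ref{lem:1}}\label{sec:4}

(a) Assume (\ref{eq:res}). The homogeneous part $F$ of lowest degree of $e^{-i\phi}\psi$, where
$0\ne\psi\in\cL_p$, solves the model equation
\begin{equation}\label{eq:model}
(\partial_x+i\partial_t)F=-n\bar F/x .
\end{equation}
The data $(\beta,\gamma)$ of $F$ cannot both vanish, and they are Taylor terms of the data of $\psi$.
Therefore
\begin{equation}\label{eq:deg}
\deg\psi=\min(\ord\beta-n,\ \ord\gamma+n),
\end{equation}
where $\ord$ is the order of vanishing at $t=0$. If $\cD=0$, this gives $\lambda_p(d)=2d$ for
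$d\ge n$.

Conversely, assume the lower bound at all $p$. Substitute a nonzero element $a(t)x^j+\dots$ of $\cL_p$
into (\ref{eq:1}). The leading terms show that the coefficients of $x^{-2},x^{-3},\dots$ in $u$ vanish
at $p$, and that the coefficient of $x^{-1}$ in $2u$ has modulus $|j|$ at $p$. Since $p$ is arbitrary,
(\ref{eq:res}) follows by continuity. If $\cD\ne0$, choose $p$ where its leading coefficient is
nonzero. Then $\beta$ ranges over a finite-dimensional space, and (\ref{eq:deg}) gives
$\lambda_p(d)\le d+O(1)$, a contradiction.

(b) Let $\cP$ be the space of pairs $(\psi,\omega)$, where $\psi\in\cL_p$ and $\omega$ is a formal
potential. Let $\mu(d)$ be the codimension of the pairs with all components of degree at least $d$.
A closed form with coefficients in $\CC[[t]]((x))$ has a primitive exactly when its coefficient of
$x^{-1}dx$, which is a constant, vanishes. So the projection $\cP\to\cL_p$ has kernel of dimension
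$N$ and image of codimension at most $N$. A potential without constant term has degree at least
$\deg\psi-C$, with $C$ independent of $\psi$. Hence
\[
\lambda_p(d)-N\le\mu(d)\le\lambda_p(d+C)+N .
\]
The map $(\psi,\omega)\mapsto(\tilde\psi,\hat\omega)$ is a bijection of $\cP$ onto the corresponding
space for $\tilde u$. It and its inverse are multiplications by matrices over $\CC[[t]]((x))$, so it
changes degrees by a bounded amount. Thus $\tilde\lambda_p(d)\ge\lambda_p(d-C')-2N$, and (a) applies.

\section{Reduction to a system without poles}\label{sec:5}

\subsection{Regular forms}

Write $j_m\psi=(\psi,\partial\psi,\dots,\partial^{m-1}\psi)\in\CC^m=\RR^{2m}$. By induction, solutions
of (\ref{eq:1}) satisfy
\begin{equation}\label{eq:J}
\db\partial^k\psi=p_k\bar\psi+\sum_{j<k}p_{kj}\,\partial^j\psi ,
\end{equation}
where $p_k,p_{kj}$ are differential polynomials in $u,\bar u$. So all derivatives of $\psi$ of order
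less than $m$ are real-linear functions of $j_m\psi$.

Let $S$ be a real $2m\times2m$ matrix and $T$ a complex row, such that $S,S^{-1},T$ have poles on
$\Gamma$. Put
\[
\theta=S\,j_m\psi,\qquad \chi=\partial^m\psi+T\,j_m\psi .
\]
By (\ref{eq:J}), equation (\ref{eq:1}) is equivalent off $\Gamma$ to a system
\begin{equation}\label{eq:S}
d\theta=\alpha\theta+2\Re(a\chi\,dz),\qquad \db\chi=b\bar\chi+c\theta,
\end{equation}
where $\alpha$ is a real matrix $1$-form, $a$ a column, $b$ a scalar and $c$ a row. We call
$(\theta,\chi)$ a \emph{regular form of order $m$} in an open set if, in this set,
\begin{enumerate}
\item[(R1)] $\alpha,a,b,c$ are regular;
\item[(R2)] $\theta,\chi$ contain no negative powers of $x$ when $\psi$ is a formal solution on an arc.
\end{enumerate}
By (R2) and (\ref{eq:div}), a solution with poles on $\Gamma$ gives a regular solution of
(\ref{eq:S}). Conversely, a smooth solution of (\ref{eq:S}) is regular, since (\ref{eq:S}) determines
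$\db\theta$ and $\db\chi$ and so implies an elliptic system with analytic coefficients near $\Sigma$.
It therefore gives a solution with poles on $\Gamma$.

If $(\theta,\chi)$ is a regular form of order $m$, then $((\theta,j_l\chi),\partial^l\chi)$ is a
regular form of order $m+l$. For regular $u$, equation (\ref{eq:1}) itself is a regular form of
order $0$.

\begin{proposition}\label{pr:1}
Let $(\theta,\chi)$ be a regular form of order $m$ in a bounded simply connected domain $U$, and let
$U'\Subset U$. For all sufficiently large $l$ there are $2m+2l$ solutions of (\ref{eq:S}) in $U'$ whose
vectors $(\theta,j_l\chi)$ form a basis of $\RR^{2m}\oplus\CC^l$ at every point of $U'$. If $m=0$, this
holds for all $l\ge1$.
\end{proposition}

\begin{proposition}\label{pr:2}
An equation of meromorphic class in $D$ has a regular form in every simply connected domain
$U\Subset D$.
\end{proposition}

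\subsection{Proof of Proposition~\ref{pr:1}}

A holomorphic change of variable preserves the shape of (\ref{eq:S}) and the assertion. So let $U$ be
the unit disc and $U'\subset\{|z|\le r_0\}$. Fix $r_0<r_1<r_2<1$, put $B=\{|z|\le r_2\}$, and let
$\eta$ be a smooth cutoff, equal to $1$ for $|z|\le r_1$ and supported inside $B$.

Let $\cC$ be the Cauchy transform, so that $\db\cC F=F$. We use its standard properties \cite{Vek}. It
maps bounded functions supported in $B$ boundedly into H\"older functions that tend to $0$ at infinity
and lie in $W^{1,q}_{loc}$ for all $q<\infty$. On compactly supported functions it gains one
derivative in the H\"older scale.

\emph{Construction.} Given $\theta_0\in\RR^{2m}$ and $\chi\in C(B)$, define $\theta$ in $B$ by solving
the first equation of (\ref{eq:S}) along the rays from $0$, with $\theta(0)=\theta_0$. This operation
is bounded in $C(B)$ and in each H\"older space. Consider the equation
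\begin{equation}\label{eq:int}
\chi=P+\cC\big[\eta\,(b\bar\chi+c\theta)\big],
\end{equation}
where $P$ is a polynomial in $z$ of degree less than $l$. As a real-linear equation for
$(\theta_0,P,\chi)$, it is Fredholm of index $2m+2l$. So its solution space $V$ has dimension at least
$2m+2l$. The solutions are smooth by bootstrapping, and (\ref{eq:int}) extends $\chi$ to $\CC$ with
$\chi=O(|z|^{l-1})$ at infinity.

In $|z|\le r_1$ the second equation of (\ref{eq:S}) holds, and we claim that the first does too. Let
$\rho=d\theta-\alpha\theta-2\Re(a\chi\,dz)$. Using the second equation we get
\[
d\rho=\alpha\wedge\rho+Q(\theta,\chi),
\]
where $Q$ is pointwise real-linear, with smooth coefficients depending only on the system. Off
$\Gamma$, local solutions of (\ref{eq:1}) have arbitrary jets $j_{m+1}\psi$ at a given point. (This
follows from the case $m=0$, in which the present step is not needed.) Hence $Q=0$ off $\Gamma$, and
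so everywhere. In polar coordinates $\rho=\varrho\,d\varphi$, with
$\partial_r\varrho=\alpha(\partial_r)\varrho$ and $\varrho=0$ at $r=0$. Thus $\rho=0$.

\emph{Nondegeneracy.} It remains to show that an element of $V$ is zero if $\theta(p)=0$ and
$j_l\chi(p)=0$ at some point with $|p|\le r_0$. Then evaluation at each such $p$ is injective, and
hence bijective by the dimension bound.

If $\chi=O(|z-p|^k)$ with $k<l$, then (\ref{eq:S}) gives $\theta=O(|z-p|^{k+1})$ and
$\db\chi=O(|z-p|^k)$. The Taylor term of $\chi$ of degree $k$ is then holomorphic, so it vanishes. By
induction $\chi=O(|z-p|^l)$. Thus
\[
h=\frac{\chi}{(z-p)^l}
\]
is bounded and tends to $0$ at infinity. Put $\mu=\sup_{\CC}|h|$. Below, $C$ denotes constants
independent of $l$, $p$ and the solution. We claim that
\begin{equation}\label{eq:gain}
|\theta(z)|\le\frac{C\mu}{l}\,|z-p|^l,\qquad z\in B .
\end{equation}
For $|z|\le r_1$, integrate the first equation of (\ref{eq:S}) along the segment from $p$ to $z$. For
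$|z|>r_1$, integrate along the segment from $p$ to $r_1z/|z|$, and then along the ray to $z$. On both
paths the distance from $p$ increases at a rate at least $(r_1-r_0)/2$. So the integral of its $l$-th
power is at most $C|z-p|^l/l$, and Gronwall's inequality gives (\ref{eq:gain}).

Put $w=\eta b\bar\chi/\chi$, with $w=0$ where $\chi=0$. In $\CC\setminus\{p\}$ we have
\[
\db h=wh+\epsilon,\qquad \epsilon=\frac{\eta\,c\theta}{(z-p)^l},\qquad |w|\le C,\quad
|\epsilon|\le\frac{C\mu}{l},
\]
and $w,\epsilon$ are supported in $B$. Let $s=\cC w$, so that $|s|\le C$. The function
$e^{-s}h-\cC(e^{-s}\epsilon)$ is bounded, is holomorphic off $p$, and tends to $0$ at infinity. Hence
it vanishes, and $\mu\le C\mu/l$. For large $l$ we get $\mu=0$. Then $\chi=0$, $\theta=0$ and $P=0$. If
$m=0$, then $\epsilon=0$ and no restriction on $l$ is needed. Proposition~\ref{pr:1} is proved.

\subsection{Proof of Proposition~\ref{pr:2}}

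Off $\Gamma$ we can take $S=1$ and $T=0$. We construct regular forms near the points of $\Gamma$ and
then glue them.

\medskip
\emph{Step 1: a point $p$ of an arc of order $n$.} Fix any $m\ge\max(n,1)$. For $r$ formal solutions,
let $W_r$ be the determinant of the first $r$ of the rows
\[
\Re\psi,\ \Im\psi,\ \Re\partial\psi,\ \Im\partial\psi,\ \dots
\]
For odd $r$ we allow the last row to be the imaginary part instead of the real part. We claim that
\begin{equation}\label{eq:W}
W_r=O(x^{-n^2})\qquad\mbox{for } r\ge2n .
\end{equation}
Expand the solutions at an arbitrary point of the arc. We may assume that the expansions are linearly
independent, since otherwise $W_r$ vanishes on the normal at that point. After constant column
operations their lowest homogeneous parts are independent. By (\ref{eq:deg}), their degrees, in
increasing order, are at least the terms of
\begin{equation}\label{eq:seq}
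-n,\ -n+1,\ \dots,\ n-1,\ n,\ n,\ n+1,\ n+1,\ \dots
\end{equation}
The rows lower the degrees by at most $0,0,1,1,2,2,\dots$ These two sequences agree after the first
$2n$ terms, and the sums of their first $2n$ terms differ by $-n-n(n-1)=-n^2$. This proves (\ref{eq:W}).

By Borel's lemma, choose functions $h_1,\dots,h_{2m+2}$ with poles on $\Gamma$ whose expansions are the
formal solutions with data
\[
(\beta,\gamma)=(t^j,0),\ \ 0\le j\le m+n,\qquad(\beta,\gamma)=(0,t^j),\ \ 0\le j\le m-n .
\]
Order them by their degrees at $p$, which are the first terms of (\ref{eq:seq}). We claim that
\begin{equation}\label{eq:W2}
x^{n^2}W_{2k}(h_1,\dots,h_{2k})\ne0\ \mbox{ at }p,\qquad k=m,\ m+1 .
\end{equation}
The lowest homogeneous parts of $e^{-i\phi}h_1,\dots,e^{-i\phi}h_{2k}$ form a basis of the space $V_k$
of all solutions of (\ref{eq:model}) in $\CC[x^{\pm1},t]$ whose monomials have degree less than $k$. Up
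to a nonzero factor, the value in (\ref{eq:W2}) is the determinant $W_{2k}$ of this basis at
$(x,t)=(1,0)$. If it is zero, some nonzero $F\in V_k$ vanishes at $(1,0)$ to an order $s\ge k$. By
(\ref{eq:model}), the leading Taylor term of $F$ is a multiple of $\xi^s$, where $\xi=x-1+it$. The
operators $x\partial_x+t\partial_t$ and $\partial_t$ preserve $V_k$, and they act on leading terms as
$\partial_\xi$ and $i\partial_\xi$. So $V_k$ contains elements with every leading term $C\xi^j$, where
$0\ne C\in\CC$ and $j<s$. Then $\dim V_k\ge2s+1>2k$, a contradiction.

Now put $h=(h_1,\dots,h_{2m})$ and define $\theta\in\RR^{2m}$ and $\chi$ near $p$ by
\[
j_m\psi=(j_mh)\,\theta,\qquad\chi=\partial^m\psi-(\partial^mh)\,\theta .
\]
By Cramer's rule, the components of $\theta$ and $\Re\chi,\Im\chi$ are quotients of determinants
$W_{2m}$ or $W_{2m+1}$ by $W_{2m}(h)$. So (R2) follows from (\ref{eq:W}) and (\ref{eq:W2}). The vectors
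$(\theta,\chi)$ of $h_1,\dots,h_{2m+2}$ are smooth, and they form a basis near $p$ because their
determinant is $W_{2m+2}/W_{2m}$. They satisfy (\ref{eq:S}) up to errors that vanish to infinite order
on $\Gamma$. Solving for the coefficients gives (R1).

We record one consequence. Suppose that a real-linear functional of $j_{m+1}\psi$, whose coefficients
have poles on $\Gamma$, takes all formal solutions to series without poles. Testing it on the $h_j$
shows that it is a smooth combination of $\theta,\Re\chi,\Im\chi$. Hence:
\begin{equation}\label{eq:lead}
\parbox{0.85\textwidth}{its coefficients of $\Re\partial^m\psi$ and $\Im\partial^m\psi$ are smooth, and
the pole orders of its other coefficients are bounded in terms of $n$ and $m$.}
\end{equation}

\medskip
\emph{Step 2: a point $p\in\Sigma$.} Let $\cO$ be the ring of real-analytic germs at $p$, and let $n$
be the largest order of the arcs at $p$. Consider real-linear functionals of jets of $\psi$ with
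coefficients in $\cO[1/\Delta]$. Call such a functional \emph{admissible} if, on all arcs in some
neighborhood of $p$, it takes formal solutions to series without poles. A complex functional is
admissible if its real and imaginary parts are. Derivatives of admissible functionals, reduced by
(\ref{eq:J}), are admissible. Let $\cF_m$ be the $\cO$-module of real admissible functionals of
$j_m\psi$.

The functional $\Delta^n\psi$ is admissible. The germ $\Delta$ is not divisible by $z-p$, for otherwise
one of its real irreducible factors would be $|z-p|^2$ times a unit. Hence $\db^k(\Delta^n)(p)\ne0$ for
some $k$, and
\[
\frac{\db^k(\Delta^n\psi)}{\db^k(\Delta^n)}=\psi+\sum_{j<k}b_j\,\overline{\partial^j\psi}
\]
is admissible. Fix $m\ge\max(k,n,1)$ and apply $\partial^m$. By the conjugate of (\ref{eq:J}), we obtain
an admissible functional
\[
\chi=\partial^m\psi+T\,j_m\psi .
\]
By (\ref{eq:lead}) and (\ref{eq:div}), for some integer $K$,
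\begin{equation}\label{eq:F}
\cF_{m+1}=\cF_m\oplus\cO\Re\chi\oplus\cO\Im\chi,\qquad
\Delta^K\cO^{2m}\subset\cF_m\subset\Delta^{-K}\cO^{2m}.
\end{equation}
So $\cF_m$ is finitely generated and torsion-free, of rank $2m$.

Write $z-p=s_1+is_2$, and suppose that $s_2\ell_1=s_1\ell_2$ with $\ell_1,\ell_2\in\cF_m$. The
functional $\ell_1/s_1=\ell_2/s_2$ has coefficients in $\cO[1/\Delta]$, because $s_1,s_2$ are coprime.
It is admissible, because $s_1,s_2$ vanish together only at $p$. Thus $s_1,s_2$ is a regular sequence
on $\cF_m$. A finitely generated module of depth $2$ over a regular local ring of dimension $2$ is
free, by the Auslander--Buchsbaum formula \cite[Theorem 19.1]{Mats}.

Let $\theta=S\,j_m\psi$ be a basis of $\cF_m$. By (\ref{eq:F}), $S$ and $S^{-1}$ have poles on $\Gamma$.
Property (R2) holds near $p$ by construction. The first derivatives of $\theta$, and $\db\chi$, are
admissible functionals of $j_{m+1}\psi$. So (\ref{eq:F}) gives (R1).

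\medskip
\emph{Step 3: gluing.} Cover $\overline U$ by finitely many discs carrying regular forms, and raise
these forms to a common order. We may assume that each point of $\Sigma\cap\overline U$ lies in the
closure of only one disc. On an overlap, two forms are related by
\[
\theta'=G\theta,\qquad\chi'=\chi+H\theta .
\]
By Proposition~\ref{pr:1}, near each point of the overlap there are solutions with poles whose vectors
$(\theta,\chi)$ form a basis. Their vectors $(\theta',\chi')$ are smooth. Hence $G$ and $H$ are smooth,
and by symmetry so is $G^{-1}$.

The matrices $G$ define a vector bundle, which is trivial over $U$. So the local columns $\theta$ agree
after multiplication by smooth invertible matrices, and these matrices can be made constant near the
points of $\Sigma$. Combine the local functions $\chi$ by a partition of unity. Locally, the resulting
pair has the form $(G\theta,\chi+H\theta)$ with $G^{\pm1}$ and $H$ regular, so it is a regular form in
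$U$. Proposition~\ref{pr:2} is proved.

\section{Proof of Theorem~\ref{th:1}}\label{sec:6}

The implication (ii)$\Rightarrow$(i) is Lemma~\ref{lem:1}(b), applied to the inverse transform. We now
assume (i).

\subsection{Dual families}

Let $f$ be a $\CC^{2M}$-valued solution of (\ref{eq:1}) in a region where $u$ is smooth. Call $f$
\emph{nondegenerate} if the vectors $\partial^kf,\overline{\partial^kf}$, $0\le k<M$, form a basis at
each point. In that case define $f^\vee$ by
\begin{equation}\label{eq:dual}
\partial^kf\cdot f^\vee=\delta_{k,M-1},\qquad\overline{\partial^kf}\cdot f^\vee=0,\qquad0\le k<M,
\end{equation}
where the dot is the bilinear product.

\begin{lemma}\label{lem:2}
The vector $v=f^\vee$ solves $\db v=q\bar v$ for some smooth function $q$. It is nondegenerate, and
$v^\vee=(-1)^{M-1}f$.
\end{lemma}

\emph{Proof.} Apply $\db$ to (\ref{eq:dual}) and use (\ref{eq:J}). We find that $\db v$ is annihilated
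by all the basis vectors except possibly $\overline{\partial^{M-1}f}$. So it is a multiple of $\bar v$.
Next, applying $\partial$ and using the conjugate of (\ref{eq:J}), we get by induction on $k$
\begin{equation}\label{eq:pair}
\partial^jf\cdot\partial^kv=(-1)^k\delta_{j+k,M-1},\qquad\overline{\partial^jf}\cdot\partial^kv=0,
\qquad j+k\le M-1 .
\end{equation}
So the matrix of products of the vectors $\partial^jf,\overline{\partial^jf}$ with the vectors
$\partial^kv,\overline{\partial^kv}$ is block anti-triangular, with determinant $\pm1$. Thus $v$ is
nondegenerate. The case $j=0$ of (\ref{eq:pair}) gives $v^\vee$. Lemma~\ref{lem:2} is proved.

\subsection{Construction of the transform}

If $\Gamma$ is compact, multiply $u$ by a compactly supported cutoff equal to $1$ near
$\Gamma\cup\overline{D'}$, and extend it by zero to $\CC$. So we may assume that $D$ is simply
connected. Choose simply connected domains $D'\Subset U'\Subset U\Subset D$.

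By Proposition~\ref{pr:2} there is a regular form $(\theta,\chi)$ of some order $m$ in $U$.
Proposition~\ref{pr:1} gives $l\ge1$ and a row $f$ of $2M$ solutions with poles on $\Gamma$, where
$M=m+l$, whose vectors $(\theta,j_l\chi)$ form a basis everywhere in $U'$. In particular $f$ is
nondegenerate off $\Gamma$. Let $v=f^\vee$, written as a column.

The quantities $\theta$, $j_{l-1}\chi$ and $\partial^{l-1}\chi-\partial^{M-1}\psi$ are real-linear
functions of $j_{M-1}\psi$. Therefore (\ref{eq:dual}) implies
\[
\theta(f)\,v=0,\qquad\partial^k\chi(f)\,v=\delta_{k,l-1},\qquad\overline{\partial^k\chi(f)}\,v=0,
\qquad0\le k<l .
\]
The matrix of this linear system is regular and invertible throughout $U'$. Hence $v$ is regular and
nowhere zero in $U'$, and the coefficient $q$ in $\db v=q\bar v$ is regular too.

Apply Proposition~\ref{pr:1} with $m=0$ to this last equation. It gives a regular column $\tilde v$ with
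$\db\tilde v=q\overline{\tilde v}$ that is nondegenerate throughout $D'$. Put
$\hat f=(-1)^{M-1}\tilde v^\vee$, written as a row. By Lemma~\ref{lem:2}, $\hat f$ is a regular
nondegenerate solution of
\[
\db\hat f=\tilde u\,\overline{\hat f}
\]
for some regular function $\tilde u$ in $D'$. Define a real regular matrix $\Theta$ by
\begin{equation}\label{eq:Theta}
\partial^kv=\Theta\,\partial^k\tilde v,\qquad0\le k<M .
\end{equation}
The matrix of products in the proof of Lemma~\ref{lem:2} has determinant $\pm1$, and its entries have
poles on $\Gamma$. So $\Theta$ is invertible off $\Gamma$, and $\Theta^{-1}$ has poles on $\Gamma$.
Comparing the equations that define $v^\vee$ and $\tilde v^\vee$, we get $f\Theta=\hat f$.

Apply $\partial$ to (\ref{eq:Theta}) and to its conjugate. Since $v$ and $\tilde v$ solve the same
equation, (\ref{eq:J}) shows that $\partial\Theta$ annihilates $\partial^k\tilde v$ for $k<M-1$ and
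$\overline{\partial^k\tilde v}$ for $k<M$. Thus the rows of $\partial\Theta$ are multiples of $\hat f$:
\[
\partial\Theta=g\hat f,
\]
where $g$ is a regular column. The matrix
$\db\partial\Theta=(\db g)\hat f+\tilde u\,g\overline{\hat f}$ is real, and $\hat f,\overline{\hat f}$
are independent. Hence $\db g=\overline{\tilde u}\,\bar g$.

It follows that the regular data
\[
\hat f,\qquad\hat f^+=ig,\qquad\hat\Omega=i\Theta
\]
generate a Moutard transform of $\tilde u$. By (\ref{eq:inv}), the transformed equation has the
solution $-i\hat f\hat\Omega^{-1}=-f$. Since $f\ne0$ off $\Gamma$, its coefficient is $u$. The inverse
transform is generated by $(f,\,i\Theta^{-1}g,\,-i\Theta^{-1})$. It has rank $2M$ and poles on $\Gamma$,
and it takes $u$ to $\tilde u$. This proves (ii).

\subsection{Description of the solutions}\label{sec:sol}

Every function (\ref{eq:back}) with regular $\tilde\psi$ is a solution with poles on $\Gamma$.
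Conversely, let $\psi$ be such a solution in a simply connected subdomain of $D'$. Define a real column
$\vartheta$ and a function $\zeta$ by
\begin{equation}\label{eq:var}
j_M\psi=(j_Mf)\,\vartheta,\qquad\zeta=\partial^M\psi-(\partial^Mf)\,\vartheta .
\end{equation}
Both are regular, as one sees by writing (\ref{eq:var}) in the regular form
$((\theta,j_l\chi),\partial^l\chi)$. Differentiating (\ref{eq:var}), and then using that
$\db\partial\vartheta$ is real, we obtain
\begin{equation}\label{eq:zeta}
\partial\vartheta=\zeta v,\qquad\db\zeta=\bar q\,\bar\zeta .
\end{equation}
By the second equation, there is a real column $\tilde\vartheta$ with
$\partial\tilde\vartheta=\zeta\tilde v$. Put
\[
\tilde\psi=\hat f\tilde\vartheta,\qquad\hat\omega=i(\Theta\tilde\vartheta-\vartheta).
\]
Since $\hat f\cdot\overline{\tilde v}=0$, the regular function $\tilde\psi$ solves
$\db\tilde\psi=\tilde u\overline{\tilde\psi}$. Since $\Theta\tilde v=v$, we have
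$\partial\hat\omega=\hat f^+\tilde\psi$. Finally,
$\tilde\psi-\hat f\hat\Omega^{-1}\hat\omega=f\vartheta=\psi$. Theorem~\ref{th:1} is proved.

\section{Proof of Theorem~\ref{th:2}}\label{sec:7}

We work in thin simply connected neighborhoods of $I$ that meet $\Gamma$ only in the given arc. By
Theorem~\ref{th:1}, $-\bar u$ is a Moutard transform of a regular coefficient. By Lemma~\ref{lem:1}(b),
equation (\ref{eq:2}) is therefore of meromorphic class. Its order is $n$, and its phase factor in
(\ref{eq:res}) is $e^{i\phi^+}=i\bar\nu e^{-i\phi}$.

\emph{Solutions with $\beta>0$.} Let $f,v,q$ be as in Section~\ref{sec:6}. Take a function with poles on
$\Gamma$ whose expansion is the formal solution with $(\beta,\gamma)=(1,0)$, and define
$\vartheta,\zeta$ by (\ref{eq:var}). They are smooth by (R2), and they satisfy (\ref{eq:zeta}) up to
errors that vanish to infinite order on $\Gamma$. Let $\sigma=\db\zeta-\bar q\bar\zeta$.

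On a bounded domain, the operator $F\mapsto F-\cC(\bar q\bar F)$ with bounded $q$ is invertible in the
space of functions continuous on the closure \cite[Chapter III]{Vek}. So there are functions
$\zeta_\varepsilon$ with
\[
\db\zeta_\varepsilon-\bar q\,\overline{\zeta_\varepsilon}=\sigma\,1_{\{|x|<\varepsilon\}},\qquad
\sup|\zeta_\varepsilon|\to0\ \mbox{ as }\varepsilon\to0 .
\]
In $|x|<\varepsilon$, the function $\zeta-\zeta_\varepsilon$ is a smooth solution of the second
equation of (\ref{eq:zeta}). Let $\vartheta_\varepsilon$ be the real solution of
$\partial\vartheta_\varepsilon=(\zeta-\zeta_\varepsilon)v$ that equals $\vartheta$ at one point of $I$.
Then $\vartheta_\varepsilon\to\vartheta$ uniformly on $I$. Since $f\cdot\bar v=0$, the function
$f\vartheta_\varepsilon$ solves (\ref{eq:1}) near $I$, and its coefficient $\beta$ tends to $1$ uniformly
on $I$. So (\ref{eq:1}) has a solution with $\beta>0$ on $I$. Likewise, (\ref{eq:2}) has a solution with
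$\beta^+>0$ on $I$.

\emph{Absence of logarithms.} Let $\psi,\psi^+$ be any solutions of (\ref{eq:1}), (\ref{eq:2}) with poles
on $\Gamma$. The closed form $2i\Im(\psi\psi^+dz)$ has a primitive with poles on $\Gamma$ if its
coefficient $R(y)$ of $x^{-1}dx$ vanishes. By closedness $R$ is constant, and this is true for formal
solutions as well. The value $R(y)$ depends on $\psi$ only through the germ of $(\beta,\gamma)$ at $y$.
Since $\cD=0$, we may multiply $(\beta,\gamma)$ by a cutoff that equals $1$ near $y$ and vanishes on
another part of the arc. Hence $R=0$.

\emph{Lowering the order.} Take $\psi,\psi^+$ with $\beta,\beta^+>0$ on $I$, and let $\Omega$ be such a
primitive. Then $\partial_x\Omega=2i\beta\beta^+x^{-2n}+O(x^{1-2n})$. So near $I$, $\Omega$ is $x^{1-2n}$
times a nonvanishing smooth function.

Consider any simple transform with poles on $\Gamma$ for which $\Omega$ is $x^k$ times a nonvanishing
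smooth function. By Lemma~\ref{lem:1}(b), the new equation is of meromorphic class, of some order
$\tilde n$. The leading terms in (\ref{eq:mod}) give
\begin{equation}\label{eq:step}
\tilde n^2=n^2+k,\qquad|k|\le n+\tilde n .
\end{equation}
For $k=1-2n$ we get $\tilde n=n-1$. After $n$ such steps the coefficient is regular. All the potentials
required in Subsection~\ref{sec:comp} exist, by the absence of logarithms. So the composition is a
transform of rank $n$.

\emph{Lower bound.} Suppose that a transform of rank $N$ with poles on $\Gamma$ makes $\tilde u$ bounded
near a point of $I$. Since $\Omega^{-1}$ has poles on $\Gamma$, some entry of $\Omega$ has a nonzero
Laurent expansion there. On a smaller arc this entry is $x^k$ times a nonvanishing smooth function.
Renumber $f$ and $f^+$ to make it $\Omega_{11}$, and apply (\ref{eq:schur}). Repeating this, we factor
the transform near a subarc into $N$ simple transforms to which (\ref{eq:step}) applies.

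By (\ref{eq:step}), $|\tilde n-n|\,(\tilde n+n)\le\tilde n+n$, so each factor changes the order by at
most $1$. The final order is $0$, and therefore $N\ge n$. Summing the first relation of (\ref{eq:step})
over the factors also shows that, near this subarc,
\begin{equation}\label{eq:det}
\det\Omega=x^{-n^2}\times(\mbox{a nonvanishing smooth function}).
\end{equation}
Theorem~\ref{th:2} is proved.

\end{document}
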